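\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ftrans}{F_{\mathrm{trans}}}

\title{The Exact Order of OBDD Size\\ for Transitivity Constraints on the Mesh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the transitivity constraints over a set of relational variables, one for each edge of the $n\times n$ mesh. Bryant and Velev proved that an Ordered Binary Decision Diagram (OBDD) for these constraints needs $\Omega(2^{n/4})$ nodes under every variable ordering. We determine the minimum size up to a constant factor. It is $\Theta(\sqrt n\,\gamma^n)$, where $\gamma=7.118\ldots$ is an explicit algebraic number, and it is attained by reading the mesh column by column.

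When further relational variables may be added, we raise the lower bound from $\Omega(2^{n/8})$ to $4^{n-o(n)}$. If the added variables must make the graph chordal, we show that the minimum size is $2^{\Theta(n\log n)}$.
\end{abstract}

\section{Introduction}

Suppose that each edge $(i,j)$ of a graph $G$ carries a Boolean variable $e_{i,j}$, which states whether elements $i$ and $j$ are equal. The function $\ftrans(G)$ is true for those assignments that respect the transitivity of equality. It arises when formulas of equality logic are translated into propositional logic, as in the work of Goel, {\em et al.}~\cite{goel} and in the microprocessor verifier of Bryant and Velev \cite{bv}. We ask how large an Ordered Binary Decision Diagram (OBDD) \cite{bryant86} for this function must be when the variable ordering can be chosen freely.

Bryant and Velev \cite{bv} showed that for the $n\times n$ mesh $M_n$, every ordering requires $\Omega(2^{n/4})$ nodes. They also obtained a bound of $\Omega(2^{n/8})$ for every graph containing $M_n$. Their proof splits the ordering in half and extracts one bit of information from each of many disjoint faces, using a fooling set \cite{bryant91}. They observed that these bounds are weak. We know of no later improvement.

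Related work gives upper bounds and construction methods. Sekine, Imai, and Tani \cite{sit} build OBDDs for spanning trees by recording how the vertices on the current frontier are connected, and they bound the width for meshes by Catalan numbers. Kawahara, {\em et al.}~\cite{khhm} build decision diagrams for graph partitions by also recording the pairs of components that must not be merged. Our notion of a state is theirs. Emoto, Iwamasa, and Minato \cite{eim} bound the width of diagrams for the independent sets and bases of matroids. For lower bounds over all orderings, Amarilli, Monet, and Senellart \cite{ams} give general results in terms of pathwidth. These concern monotone formulas, and they do not identify the base of the exponential.

We prove that the smallest OBDD for $\ftrans(M_n)$ has $\Theta(\sqrt n\,\gamma^n)$ nodes, where
\begin{equation}
\gamma=\min_{u>2}\Gamma(u)=7.118\ldots,\qquad
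\Gamma(u)=u+1+\frac1u+\frac{u}{u-2}.
\label{gamma-eq}
\end{equation}
For comparison, the base of the earlier bound is $2^{1/4}=1.189\ldots$. We first show that a straight cut through the mesh has $\Theta(\gamma^n n^{-3/2})$ states, which gives the upper bound. We then show that a cut that crosses nearly every row but is far from straight has exponentially more subfunctions. A good ordering must therefore sweep across the mesh with a nearly straight front, and this forces it to represent a constant fraction of the states at $\Omega(n^2)$ different levels.

We also consider adding relational variables. Every graph containing $M_n$ requires $4^{n-o(n)}$ nodes. The dense and sparse encodings of \cite{bv} add variables until the graph is chordal, in order to keep the number of clauses polynomial. We show that any such encoding of the mesh requires $2^{\Omega(n\log n)}$ nodes, and that this is tight.

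\section{Graph Formulation}

We identify variables with edges and speak of 0-edges and 1-edges. An assignment is {\em consistent} when it satisfies $\ftrans(G)$, that is, when no cycle contains exactly one 0-edge \cite[Proposition~1]{bv}. A {\em cluster} is a connected component of the graph of 1-edges. An assignment is thus consistent if and only if no 0-edge has both ends in one cluster. Every partition of the vertices {\em induces} a consistent assignment, in which an edge is 1 exactly when its ends lie in the same class.

Fix a partition of the edges into sets $A$ and $B$. Write $x_A$ and $x_B$ for the two parts of an assignment $x$. The {\em subfunction} of $x$ maps each assignment $\beta$ on $B$ to the value of $\ftrans(G)$ at $x_A\cdot\beta$. Assignments with the same subfunction are {\em equivalent}. In particular, if $x$ and $x'$ are consistent and equivalent, then $x_A\cdot x'_B$ and $x'_A\cdot x_B$ are consistent. Let $\nu(G)$ be the number of equivalence classes of consistent assignments. Subgraphs inherit the partition into $A$ and $B$.

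Given a variable ordering, {\em time $t$} refers to the partition in which $A$ holds the first $t$ variables. An OBDD has at least $\nu(G)$ nodes, for $\nu$ taken at any time. Moreover, if $e$ is the next variable, then the nodes labeled $e$ in the reduced OBDD correspond to the distinct subfunctions that depend on $e$ \cite{sw}.

\begin{proposition}
If $G_1,\ldots,G_q$ are vertex-disjoint induced subgraphs of $G$, then $\nu(G)\ge\prod_i\nu(G_i)$.
\label{product-prop}
\end{proposition}

\begin{proof}
Set all other edges to 0. An assignment is then consistent exactly when it is consistent on each $G_i$. Two consistent assignments that are inequivalent on some $G_i$ are therefore inequivalent on $G$.
\end{proof}

Let $M_{k,n}$ be the mesh with vertices $(i,j)$ in rows $1\le i\le k$ and columns $1\le j\le n$, so that $M_n=M_{n,n}$. Face $F_{i,j}$ lies between rows $i,i+1$ and columns $j,j+1$. The faces with a fixed $i$ form a {\em face row}, and those with a fixed $j$ form a {\em face column}. As in \cite{bv}, a face has {\em type A} if all of its edges are in $A$, has {\em type B} if all are in $B$, and is {\em split} otherwise. The next bound is essentially their argument.

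\begin{proposition}
A mesh with $d$ split faces has $\nu\ge 2^{d/4}$.
\label{split-prop}
\end{proposition}

\begin{proof}
Some choice of parities for $i$ and $j$ gives at least $d/4$ vertex-disjoint split faces. On each of them, the all-1 assignment is inequivalent to an assignment with one 0-edge in $A$ and one in $B$. Apply Proposition~\ref{product-prop}.
\end{proof}

\section{Frontier States}

Let $v_1,\ldots,v_k$ be distinguished vertices of a graph, called its {\em frontier}. The clusters of a consistent assignment partition the {\em points} $1,\ldots,k$ into {\em blocks}. Two distinct blocks are {\em adjacent} when some edge joins their clusters. The {\em state} of the assignment consists of the partition and this adjacency relation. For a mesh, the frontier is the last column unless we say otherwise.

Call two points {\em related} when their blocks are equal or adjacent. A state is {\em planar} when it has the following properties.
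\begin{description}
\item[P1:] Points $i-1$ and $i$ are related for $1<i\le k$.
\item[P2:] If $p<q<p'<q'$, with $p$ related to $p'$ and $q$ related to $q'$, then one of $p,p'$ shares a block with one of $q,q'$.
\end{description}
If the frontier is a path along the outer boundary of a plane graph, then every state is planar. Indeed, a failure of P2 would give vertex-disjoint paths between two interleaved pairs of boundary vertices.

\subsection{Enumerating Planar States}

We generate states with a stack of blocks. Initially the stack holds the block $\{1\}$. Points $i=2,\ldots,k$ are then processed in turn. When the stack holds $b_0,\ldots,b_{h-1}$, listed from the top, we may make any of these moves:
\begin{description}
\item[Stay:] Put $i$ in $b_0$.
\item[Return:] If $h\ge2$, pop $b_0$ and put $i$ in $b_1$.
\item[Start$(r,R)$:] Here $0\le r\le h-1$ and $R\subseteq\{1,\ldots,r-1\}$. Pop $b_0,\ldots,b_{r-1}$ and push a new block $\{i\}$. Declare it adjacent to $b_0$, to $b_r$, and to $b_j$ for each $j\in R$.
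\end{description}
A legal sequence of $k-1$ moves is a {\em code} on $k$ points. Its {\em height} is the largest size reached by the stack. Let $s_k$ be the number of codes; the first values are $1,2,6,22,94,448$. Distinct codes produce distinct states. This is because, given the earlier moves, the state shows which block receives $i$ and, for a new block, which earlier blocks are adjacent to it.

\begin{lemma}
Every planar state is produced by a code.
\label{code-lemma}
\end{lemma}

\begin{proof}
Call a block {\em older} than another if its least point is smaller. We choose the moves so that the following hold after point $i$ is processed.
\begin{enumerate}
\item Point $i$ is in the top block, and the blocks get older down the stack.
\item Each block on the stack, except the bottom one, lies directly above the oldest block adjacent to it.
\item A popped block has no point beyond $i$, and it is not adjacent to a block whose least point is beyond $i$.
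\end{enumerate}
Assume these hold for $i-1$. If $i\in b_0$, use Stay. If $i$ lies in another existing block, then that block is on the stack by (3) and is adjacent to $b_0$ by P1. By (1) and (2) it is $b_1$, and we use Return. If $i$ begins a new block, then the older blocks adjacent to it are all on the stack by (3), and they include $b_0$ by P1. We use the Start move that declares exactly these adjacencies.

Properties (1) and (2) are preserved. For (3), let $p$ be the least point of $b_1$ after a Return, or of $b_r$ after a Start. Then $p$ is related to $i$. A block just popped has least point $q$ with $p<q<i$, and it contains neither $p$ nor $i$. If it contained a point $q'>i$, or were adjacent to a block with least point $q'>i$, then $p<q<i<q'$ would violate P2.

Each adjacency is declared when the younger of its two blocks is created, so the code produces the given state.
\end{proof}

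\begin{lemma}
We have $s_k=\Theta(\gamma^k k^{-3/2})$. For each fixed $\epsilon>0$, the number of codes of height at most $\epsilon k$ is also $\Theta(\gamma^k k^{-3/2})$.
\label{count-lemma}
\end{lemma}

\begin{proof}
Ignore legality for the moment, and give weight $u^\Delta$ to a move that changes the stack size by $\Delta$. For $u>2$ the total weight of all moves is
\[
1+u^{-1}+u+\sum_{r\ge1}2^{r-1}u^{1-r}=\Gamma(u).
\]
Let $\theta=3.476\ldots$ be the point where $\Gamma$ attains its minimum; it is a root of $u^4-4u^3+u^2+4u-4$. Choose moves independently with probabilities $\theta^\Delta/\gamma$, and let $S_j$ be the total change after $j$ moves. The steps have mean $\theta\Gamma'(\theta)/\gamma=0$. They are at most 1, take the values 0 and 1 with positive probability, and have an exponential tail because $\theta>2$.

We use two standard facts about such walks. The ballot theorem \cite{takacs} gives, for $h\ge1$,
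\[
\Pr[S_1,\ldots,S_k>0\mbox{ and }S_k=h]=\frac hk\Pr[S_k=h].
\]
The local limit theorem \cite{gk} gives $\Pr[S_k=h]=O(k^{-1/2})$ uniformly in $h$, and $\Pr[S_k=1]=\Theta(k^{-1/2})$.

A sequence of $k$ moves with total change $h$ has probability $\theta^h\gamma^{-k}$. Prefixing Start$(0,\emptyset)$ to a code gives a sequence of $k$ moves with positive partial sums. Hence
\[
s_k\le\gamma^k\sum_{h\ge1}\theta^{-h}\,\frac hk\Pr[S_k=h]=O(\gamma^kk^{-3/2}).
\]
Conversely, every sequence of $k-1$ moves with positive partial sums is a code, since the stack size after each move is at least 2. Those with total change 1 have total probability $\Theta(k^{-3/2})$, and each has probability $\theta\gamma^{1-k}$. By the Chernoff bound, the probability that some partial sum reaches $\epsilon k-1$ is $e^{-\Omega(k)}$. So $\Omega(\gamma^kk^{-3/2})$ of these codes have height at most $\epsilon k$.
\end{proof}

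\subsection{Embedding States in the Mesh}

An {\em arc graph} on the points $1,\ldots,k$ is a graph that contains every arc $(i-1,i)$ and has no two arcs $(p,p')$, $(q,q')$ with $p<q<p'<q'$. Let $\ell(p)$ be the largest neighbor of $p$ for $p<k$, and let $\ell(k)=k+1$. Define
\[
d_i=1+|\{p<i:\ell(p)>i\}|.
\]
The {\em depth} of the graph is $\max_i d_i$.

\begin{lemma}
Given an arc graph of depth at most $d$, and $W\ge2d+1$, there are disjoint connected vertex sets $P_1,\ldots,P_k$ in $M_{k,W}$, avoiding column 1, with $(i,W)\in P_i$, such that an edge joins $P_p$ to $P_i$ if and only if $(p,i)$ is an arc.
\label{arc-lemma}
\end{lemma}

\begin{proof}
Let $P_i$ consist of a {\em spine} $\{(a,2d_i):i\le a<\ell(i)\}$ and an {\em arm} $\{(i,j):2d_i\le j\le W\}$. If there is an arc $(p,i)$ with $p<i<\ell(p)$, extend the arm by the vertex $(i,2d_i-1)$. In that case $d_i\ge2$, so column 1 is never used.

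Since arcs do not cross, $q<p<\ell(q)$ implies $\ell(p)\le\ell(q)$. It follows that the points $p<i$ with $\ell(p)>i$, taken in increasing order, have $d_p=1,\ldots,d_i-1$. Row $i$ thus contains their spines in columns $2,4,\ldots,2d_i-2$, followed by the arm of $i$. The sets are therefore disjoint.

Consider an arc $(p,i)$ with $p<i$. If $\ell(p)>i$, then $p$ is the last of the points just listed, since arcs do not cross. The extended arm of $i$ then touches the spine of $p$. If $\ell(p)=i$, then all of the listed points precede $p$, and so $d_p\ge d_i$. The spine of $p$ then ends directly above the arm of $i$.

Conversely, the only horizontal contacts between different sets come from extended arms, and these represent arcs. For vertical contacts, a spine vertex below the first row of its spine has a vertex of the same spine above it. A vertex above the arm of $i$ is unused, or belongs to $P_{i-1}$, or ends the spine of some $p$ with $\ell(p)=i$. Each of these contacts represents an arc.
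\end{proof}

\begin{lemma}
If a code on $k$ points has height at most $d$, and $W\ge2d+1$, then its state is the state of a consistent assignment on $M_{k,W}$ in which column 1 is a cluster.
\label{realize-lemma}
\end{lemma}

\begin{proof}
While running the code, represent each block on the stack by its latest point. The representatives increase toward the top. When processing $i$, draw the arc $(i-1,i)$. For a Return, also draw an arc from the representative of $b_1$ to $i$. For a Start, draw arcs to $i$ from the representatives of all blocks declared adjacent.

After a move that draws $(p,i)$, no representative lies strictly between $p$ and $i$. Hence arcs never cross. A point $p<i$ with an arc beyond $i$ must represent a block below the top after move $i$, and so the depth is at most $d$. The arcs connect the points of each block. They join two different blocks exactly when these are adjacent, since consecutive blocks on the stack are always adjacent.

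Apply Lemma~\ref{arc-lemma}. For each block, make the union of its sets $P_i$ one class. Make column 1 another class, and make all other vertices singletons. The induced assignment has the required state.
\end{proof}

\section{OBDD Representation of the Mesh Constraints}

\begin{theorem}
The minimum size of an OBDD for $\ftrans(M_n)$, over all variable orderings, is $\Theta(\sqrt n\,\gamma^n)$, where $\gamma$ is given by Equation~\ref{gamma-eq}.
\label{main-theorem}
\end{theorem}

\subsection{Upper Bound}

Read the vertical edges of column 1 first. Then, for $j=1,\ldots,n-1$ and $i=1,\ldots,n$, read the edge from $(i,j)$ to $(i,j+1)$, followed, if $i>1$, by the edge from $(i-1,j+1)$ to $(i,j+1)$. After each such step, the edges read so far form a plane graph whose outer boundary contains the path
\[
(1,j+1),\ldots,(i,j+1),(i,j),\ldots,(n,j).
\]
Take these $n+1$ vertices as the frontier. They include every vertex that meets both $A$ and $B$.

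An inconsistent assignment on $A$ has subfunction 0. A consistent one yields a violation with $\beta$ exactly when the 1-edges of $\beta$, together with the blocks, connect two adjacent blocks or the two ends of a 0-edge of $\beta$. Its subfunction is therefore determined by its state. By Lemma~\ref{code-lemma} there are at most $s_{n+1}+1$ subfunctions after each step, and at most twice as many one variable later. Column 1 contributes at most $2^n$ nodes. The total is $O(n^2s_{n+1})=O(\sqrt n\,\gamma^n)$.

\subsection{Distinguishing States}

We now allow an arbitrary partition into $A$ and $B$. A face column is {\em read} if all of its faces have type A, {\em open} if all of its horizontal edges are in $B$, and {\em irregular} otherwise.

In $M_{k,n}$, with $k\ge2$, suppose we select $W-1\ge1$ read face columns and two open face columns to the right of them. The selected face columns need not be consecutive. Removing their horizontal edges cuts the mesh into {\em segments} $X_1,\ldots,X_{W+2}$. We stretch a consistent assignment $y$ on $M_{k,W}$ to an assignment $\hat y$ on $M_{k,n}$ as follows.
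\begin{itemize}
\item All horizontal edges inside segments are 1.
\item For $g\le W$, the vertical edges in every column of $X_g$ copy those in column $g$ of $y$. For $g<W$, the edges between $X_g$ and $X_{g+1}$ copy the edges between columns $g$ and $g+1$ of $y$.
\item The horizontal edges of the two selected open face columns, which we call {\em switches}, are 0. The vertical edges are 0 in $X_{W+1}$ and 1 in $X_{W+2}$.
\end{itemize}
Contracting each row of each segment turns $\hat y$ into $y$, followed by a column of singleton clusters and a column that is one cluster. Hence $\hat y$ is consistent. Every face inside a segment has two horizontal 1-edges and two vertical edges of equal value.

\begin{lemma}
If $y$ and $y'$ have different states, then there is an assignment $\beta$ on $B$, agreeing with $\hat y$ except possibly on the switches, such that exactly one of $\hat y_A\cdot\beta$ and $\hat y'_A\cdot\beta$ is consistent.
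\label{test-lemma}
\end{lemma}

\begin{proof}
Suppose there is no such $\beta$. Then $z=\hat y'_A\cdot\hat y_B$ is consistent. All horizontal edges inside segments are 1 in $z$, so the vertical edges of a segment that lie between two given consecutive rows have a common value. For $g\le W$, segment $X_g$ borders a read face column, and so one of these edges is in $A$. Thus $z$ agrees with $\hat y'$ on the vertical edges of $X_1,\ldots,X_W$. Every other edge is in $A$ or has the same value in $\hat y$ and $\hat y'$. We conclude that $z=\hat y'$, i.e., $\hat y_B=\hat y'_B$.

It follows that any setting of the switches leaves $\hat y$ consistent if and only if it leaves $\hat y'$ consistent. Take rows $i\ne j$. Turning on both switches of row $i$ and the left switch of row $j$ causes a violation exactly when $i$ and $j$ are in the same block. For $|i-j|\ge2$, turning on all four switches of these rows causes a violation exactly when their blocks are adjacent. For $|i-j|=1$, distinct blocks are always adjacent. Hence $y$ and $y'$ have the same state, a contradiction.
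\end{proof}

\subsection{The Cost of Irregular Cuts}

A {\em site} is a split face with a horizontal edge in $A$. Every irregular face column contains a site. Otherwise, a face with a horizontal edge in $A$ would have type A, as would the faces above and below it, and so on through the face column.

Given a threshold $K$, call a face row or face column {\em spent} if fewer than $K$ of its faces have type B. Call it {\em fresh} if fewer than $K$ of its faces do not have type B, and {\em mixed} if it is neither spent nor fresh. The next lemma shows that sites multiply the number of subfunctions. It is essential that the constant $c$ does not depend on $m$.

\begin{lemma}
There is a constant $0<c\le1/8$ such that for every $m\ge4$, the following holds for all sufficiently large $K$. Suppose $M_{m,n}$ has a mixed face row. Let $D$ be a set of sites $F_{i,j}$, with $2\le i\le m-2$ and $2\le j\le n-2$, whose column indices differ pairwise by at least 3. Then $\nu(M_{m,n})\ge s_m2^{c|D|}$.
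\label{gain-lemma}
\end{lemma}

\begin{proof}
By Lemma~\ref{count-lemma} we can choose $0<c\le1/8$ with $c\le s_{m-3}/s_m$ for all $m\ge4$. Let $Q=\lceil8\log_2s_m\rceil$ and $K\ge Q(2m+3)$. If there are $q\ge Q$ split faces, then Proposition~\ref{split-prop} gives $\nu\ge2^{q/4}\ge s_m2^{q/8}$, which suffices because $q\ge|D|$.

Otherwise, the face columns without split faces form at most $Q$ runs, each entirely of type A or entirely of type B. The mixed face row forces a run of each type to have at least $2m+2$ face columns. By reflection, assume the run of type A is on the left. Select $2m$ consecutive face columns from it and two consecutive face columns from the other run, avoiding the first and last members of each run. Thus $W=2m+1$. By Lemma~\ref{realize-lemma}, we can fix an assignment $y$ on $M_{m,W}$ for each of the $s_m$ codes.

The {\em window} of a site in $D$ is the $4\times4$ submesh with that face at its center. No window contains a face from a selected face column, and so each lies in $X_1$, $X_W$, or $X_{W+2}$. Call a site {\em usable} for $y$ if $\hat y$ is 1 on its entire window. Sites in $X_1$ and $X_{W+2}$ are always usable. A site $F_{i,j}$ in $X_W$ is usable when the moves for points $i$, $i+1$, and $i+2$ are all Stay, and this holds for $s_{m-3}$ codes. The average number of usable sites is therefore at least $c|D|$. By convexity, there are at least $s_m2^{c|D|}$ pairs $(y,T)$ in which $T$ is a set of sites usable for $y$. We will turn these pairs into inequivalent consistent assignments.

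To {\em mark} a site $F$, set the eight edges leaving $F$ to 0, and set one edge of $F\cap B$ to 0. Also set two edges of $F\cap A$ to 0 if exactly one vertical edge of $F$ is in $A$, and one edge of $F\cap A$ to 0 otherwise. The required edges exist because $F$ is a site, and we fix the choices once for each site.

If an assignment is 1 on the window of $F$, then marking $F$ does not affect whether it is consistent. The perimeter of the window remains a cycle of 1-edges, so connections among the vertices outside $F$ are unchanged. The vertices of $F$ are cut off from the rest, and $F$ has at least two 0-edges. Furthermore, marking one site changes no edge in the window of another.

Let $x$ be $\hat y$ with the sites in $T$ marked, and let $x'$ be $\hat y'$ with the sites in $T'$ marked. Both are consistent. Suppose first that $T\ne T'$, say $F\in T\setminus T'$. In $x'$, the face $F$ has horizontal 1-edges and equal vertical edges. Let $a$ be the number of 0-edges of $x'$ in $F\cap A$. We consider three cases.
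\begin{enumerate}
\item If $a=0$, then $x'_A\cdot x_B$ has exactly one 0-edge on $F$.
\item If $a=2$, then both vertical edges are in $A$, and $x_A\cdot x'_B$ has exactly one 0-edge on $F$.
\item If $a=1$, then exactly one vertical edge is in $A$. Obtain $\beta$ from $x_B$ by setting all of $F\cap B$ to 1. Then $x_A\cdot\beta$ is consistent, since $F$ is still cut off and has two 0-edges. But $x'_A\cdot\beta$ has exactly one 0-edge on $F$.
\end{enumerate}
In each case $x$ and $x'$ are inequivalent.

Now suppose that $T=T'$ and $y\ne y'$. Take $\beta$ from Lemma~\ref{test-lemma}. Both $\hat y_A\cdot\beta$ and $\hat y'_A\cdot\beta$ are 1 on the windows of $T$, and exactly one of them is consistent. Marking the sites in $T$ turns them into $x_A\cdot\beta^*$ and $x'_A\cdot\beta^*$, for a common $\beta^*$, without affecting consistency. Again $x$ and $x'$ are inequivalent.
\end{proof}

\begin{lemma}
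There are constants $0<\eta<1/100$ and $K$ such that the following holds for large $n$. If all but at most $2\eta n$ face rows of $M_n$ are mixed, and $\nu(M_n)\le n\gamma^n$, then at most $n/100$ face columns are irregular.
\label{straight-lemma}
\end{lemma}

\begin{proof}
Choose $\eta<1/100$ with $\gamma^{5\eta}<2^{c/800}$. Choose $m\ge6$ with $s_m\ge\gamma^{(1-\eta)m}$, and take $K$ from Lemma~\ref{gain-lemma}.

Suppose more than $n/100$ face columns are irregular. Pick a site in each of them, omitting face columns $1$ and $n-1$, and keep the most common column index modulo 3. At least $n/400$ sites remain. For a residue $\sigma$, cut the mesh below each row whose index is $\sigma$ modulo $m$. Discard each site $F_{i,j}$ for which $i-1$, $i$, or $i+1$ is $\sigma$ modulo $m$. Since $3/m\le1/2$, some choice of $\sigma$ leaves at least $n/800$ sites.

Each remaining site lies within one piece. Every piece other than the first and last has $m$ rows, and its sites are positioned as Lemma~\ref{gain-lemma} requires. A piece of $m$ rows without a mixed face row contains $m-1\ge m/2$ face rows that are not mixed, so such pieces cover at most $4\eta n$ rows. Apply Lemma~\ref{gain-lemma} to the inner pieces having a mixed face row, and Proposition~\ref{split-prop} to all other pieces. Proposition~\ref{product-prop} gives
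\[
\nu(M_n)\ge\gamma^{(1-\eta)(n-2m-4\eta n)}\,2^{cn/800}\ge\gamma^{n-5\eta n-2m}\,2^{cn/800}.
\]
This exceeds $n\gamma^n$ for large $n$.
\end{proof}

\subsection{Lower Bound for Arbitrary Orderings}

The following lemma adapts the usual argument for the pathwidth of a mesh, which looks at the first time a row or column is completed.

\begin{lemma}
Fix $0<\eta<1/2$ and $K$, and let $n$ be large. For any ordering of the edges of $M_n$, after transposing the mesh if necessary, there are times $t_0\le t_1$ such that:
\begin{enumerate}
\item At time $t_0$, at most $\eta n+2$ face columns are spent.
\item At time $t_1$, at least $\eta n$ face rows are spent.
\item At every time in $[t_0,t_1]$, all but at most $2\eta n$ face rows are mixed.
\end{enumerate}
\label{time-lemma}
\end{lemma}

\begin{proof}
Initially nothing is spent, and finally everything is. A spent face row or face column stays spent, and reading one edge affects at most two of each. Let $t_0$ be the first time when at least $\eta n$ face rows or at least $\eta n$ face columns are spent. By transposing, assume the latter. Let $t_1\ge t_0$ be the first time when at least $\eta n$ face rows are spent. This gives (1) and (2).

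At a time in $[t_0,t_1]$, at most $\eta n+2$ face rows are spent. The number $C$ of spent face columns satisfies $C\ge\eta n\ge2K$, and they contain fewer than $KC$ faces of type B. Each fresh face row contains more than $C-K\ge C/2$ of these faces. Hence fewer than $2K$ face rows are fresh, which gives (3).
\end{proof}

We now prove the lower bound of Theorem~\ref{main-theorem}.

\begin{proof}
Let $n$ be large, and consider an OBDD with at most $n\gamma^n$ nodes; a larger one already satisfies the bound. By Proposition~\ref{split-prop}, there are at most $12n$ split faces at any time. Take $\eta$ and $K$ from Lemma~\ref{straight-lemma}, and $t_0$ and $t_1$ from Lemma~\ref{time-lemma}.

At a given time, let $p$ be the number of read face columns, $q$ the number of open face columns, and $(n-1)v$ the number of vertical edges in $A$. Throughout $[t_0,t_1]$, Lemma~\ref{straight-lemma} gives $p+q\ge0.98n$. Consider the $n-1$ vertical edges on the left side of a face column. If it is read, they are all in $A$. If it is open, each one in $A$ accounts for a split face. Hence, throughout $[t_0,t_1]$,
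\begin{equation}
p\le v\le n-q+13\le p+0.03n.
\label{progress-eq}
\end{equation}

Read face columns are spent, so at time $t_0$ we have $p\le\eta n+2$ and $v\le0.05n$. At time $t_1$, the spent face rows contain at most $(K+12)n$ faces that are split or of type B. Each open face column contains at least $\eta n$ of these. Thus $q\le(K+12)/\eta$, and $v\ge p\ge0.97n$.

There are $\Omega(n^2)$ vertical edges $e$ such that $n/4\le v\le n/2$ just before $e$ is read. Fix one, and consider that time. It lies in $[t_0,t_1]$, because $v$ never decreases. By Equation~\ref{progress-eq} and $p+q\ge0.98n$, we have $p\ge0.22n$ and $q\ge0.48n$.

Disregard the at most two face columns containing $e$. Take three open face columns. On one side of the middle one, say the left, there are at least $n/10$ read face columns. Select these, together with the middle and right open face columns. Then $W\ge n/10+1$. By Lemmas~\ref{count-lemma} and~\ref{realize-lemma}, the codes of height at most $n/20$ give $\Omega(\gamma^nn^{-3/2})$ assignments $y$ with distinct states. By Lemma~\ref{test-lemma}, the assignments $\hat y$ have distinct subfunctions.

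Edge $e$ is a vertical edge of a face inside a segment. Changing its value in $\hat y$ leaves exactly one 0-edge on this face. Hence all of these subfunctions depend on $e$, and the OBDD has $\Omega(\gamma^nn^{-3/2})$ nodes labeled $e$. Summing over the $\Omega(n^2)$ choices of $e$ gives $\Omega(\sqrt n\,\gamma^n)$ nodes.
\end{proof}

\section{Adding Relational Variables}

Extra edges can force two blocks to be adjacent, and so they can erase the difference between two states. The partition into blocks is more robust. In this section we use the fact that setting all edges outside an induced subgraph $G'$ to 0 turns an OBDD for $\ftrans(G)$ into one for $\ftrans(G')$ that is no larger.

\subsection{Arbitrary Additions}

\begin{theorem}
For every $\epsilon>0$ and all sufficiently large $n$, if $G$ contains $M_n$ as a subgraph, then every OBDD for $\ftrans(G)$ has at least $4^{(1-\epsilon)n}$ nodes.
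\label{superset-theorem}
\end{theorem}

\begin{proof}
We may assume that $G$ has the same vertices as $M_n$ and that the OBDD has at most $4^n$ nodes. Call a vertex {\em shared} if it meets edges of $G$ in both $A$ and $B$.

We claim that at most $40n$ vertices are shared at any time. For each shared vertex $p$, choose edges $(p,p')\in A$ and $(p,p'')\in B$. Keep at least a quarter of the shared vertices, all with the same row parity and the same column parity. The chosen edges among these vertices form a graph in which every subgraph has average degree at most 4, and which is therefore 5-colorable. Let $P$ be a largest color class. Then $p',p''\notin P$ for $p\in P$, and $M_n-P$ is connected.

For $T\subseteq P$, let $x^T$ be induced by making the vertices of $T$ singletons and putting all other vertices in one class. If $p\in T\setminus T'$, then $x^T_A\cdot x^{T'}_B$ gives $(p,p')$ the value 0, while $(p,p'')$ and a path from $p''$ to $p'$ in $M_n-P$ have value 1. Hence $2^{|P|}\le\nu(G)\le4^n$. Since $P$ contains at least $1/20$ of the shared vertices, the claim follows.

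Fix $0<\eta<\min(\epsilon/6,1/10)$. Choose $m\ge2$ so that the Catalan number $C_m$, which counts the noncrossing partitions of $m$ points, is at least $4^{(1-\eta)m}$. Let $Q=40m/\eta$, and let $K$ be large in terms of $m$ and $Q$. Apply Lemma~\ref{time-lemma} to the ordering of the mesh edges, and take a prefix of the full ordering that contains exactly the first $t_0$ mesh edges. Form $\lfloor n/m\rfloor$ disjoint strips of $m$ consecutive rows. At most $\eta n/m$ strips have more than $Q$ shared vertices, and at most $4\eta n/m$ have no mixed face row. We show that each other strip induces a subgraph of $G$ with $\nu\ge C_m$.

The columns of such a strip that have no shared vertex form at most $Q+1$ runs. In each run, all vertices meet only $A$, or all meet only $B$. For large $K$, the mixed face row gives $W=2m+1$ consecutive columns of the first kind and a column $Z$ of the second. By reflection, assume $Z$ is to the right.

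Given a noncrossing partition $\pi$, form an arc graph by joining successive points of each block and adding all arcs $(i-1,i)$. Its depth is at most $m$, so Lemma~\ref{arc-lemma} embeds it in the $W$ columns. Extend each $P_i$ along row $i$ up to the column just before $Z$. Let $x^\pi$ be induced by making the union of the sets $P_i$ of each block one class, and all other vertices singletons.

Suppose $i$ and $j$ share a block in $\pi$ but not in $\pi'$. Let $z$ be induced by the classes for $\pi'$, with $Z$ added to the class of $P_i$. All edges meeting $Z$ are in $B$, so $x^{\pi'}_A\cdot z_B=z$ is consistent. In $x^\pi_A\cdot z_B$, rows $i$ and $j$ are joined by 1-edges within the $W$ columns. Row $i$ continues by 1-edges into and along $Z$, while row $j$ continues by 1-edges and reaches $Z$ by a single 0-edge. This is a violation, so $x^\pi$ and $x^{\pi'}$ are inequivalent.

By Proposition~\ref{product-prop}, $\nu(G)\ge4^{(1-\eta)(n-m-5\eta n)}$, which is at least $4^{(1-\epsilon)n}$ for large $n$.
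\end{proof}

\subsection{Chordal Additions}

\begin{theorem}
The minimum size of an OBDD for $\ftrans(G)$, over all chordal graphs $G$ containing $M_n$ and all variable orderings, is $2^{\Theta(n\log n)}$.
\label{chordal-theorem}
\end{theorem}

\begin{proof}
For the upper bound, number the mesh vertices column by column, and join any two whose numbers differ by at most $n$. This is an interval graph containing $M_n$, and hence it is chordal. Order its edges by their larger endpoint. When the edges among an initial set of vertices have been read, the last $n$ of these vertices (or all, if there are fewer) serve as a frontier. They form a clique, so the state is determined by the partition, and there are at most $n^n+1$ subfunctions. Such times are at most $n$ variables apart. Each of the at most $n^3$ levels thus has at most $2^n(n^n+1)$ nodes.

For the lower bound, $M_n$ has treewidth $n$, and the treewidth of a chordal graph is one less than its largest clique size \cite{diestel}. We may therefore restrict to a clique on $n$ vertices. Let $A$ be the first half of its edges. Let $X$ be the set of vertices with fewer than $n/10$ edges in $B$, and $Y$ the set with fewer than $n/10$ edges in $A$. Counting the edges between them gives $|X||Y|\le(|X|+|Y|)n/10$, so one of the two sets has at most $n/5$ members. Summing degrees in $A$ and in $B$ shows that each has at most $0.57n$ members for large $n$. Hence at least $n/5$ vertices lie in neither. Choose a set $P$ of these, with $n/40\le|P|\le n/20$ and $n-|P|$ even.

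Pair up the vertices outside $P$ at random. A pair $\{u,w\}$ {\em suits} $p\in P$ if one of $(p,u)$ and $(p,w)$ is in $A$ and the other is in $B$. Each $p$ has at least $n/20$ neighbors of each kind outside $P$, so the expected number of pairs that suit it is at least $n/400$. Since there are at most $n/2$ pairs, some pairing has $\Omega(n)$ vertices of $P$ that are each suited by at least $n/800$ pairs.

Attach each of these vertices to a pair that suits it. Make each pair and its attached vertices one class, leave the rest as singletons, and take the induced assignment. Suppose $p$ is attached to $\{u,w\}$ in $x$ but not in $x'$. Then $x_A\cdot x'_B$ has exactly one 0-edge on the triangle $p,u,w$. Hence $\nu\ge(n/800)^{\Omega(n)}$.
\end{proof}

\section{Conclusion}

By encoding frontier states with a stack, and by showing that irregular cuts carry an exponential penalty, we have found the OBDD size of the transitivity constraints on the mesh to within a constant factor. No variable ordering improves on a column-by-column sweep by more than a constant factor. Making the graph chordal keeps the number of clauses polynomial, but it raises the OBDD size from $2^{\Theta(n)}$ to $2^{\Omega(n\log n)}$.

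For arbitrary added variables our bounds do not meet. Theorems~\ref{main-theorem} and~\ref{superset-theorem} place the best achievable base between 4 and $\gamma$, and we have not determined whether adding variables can bring it below $\gamma$.

\end{document}
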